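\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf General stationary BPS dyonic black holes}\\[2mm]
{\Large\bf to all orders in $\alpha'$}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the stationary BPS solutions of toroidally compactified heterotic string theory, specified by 48 arbitrary harmonic functions, extend to solutions of the tree-level effective equations to all orders in $\alpha'$. At each order the correction is a finite polynomial in derivatives of the same harmonic functions. A single local redefinition of the stationary fields therefore makes all these backgrounds exact. The proof uses only locality of the effective action and supersymmetry of its tree amplitudes, and it applies also to type II backgrounds with Ramond--Ramond charges. For multi-center black holes the mass, angular momentum, charges and equilibrium conditions are uncorrected, and every correction stays bounded down to the $AdS_2\times S^2$ throats. We also show that the redefinition cannot be generally covariant in ten dimensions.
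\end{abstract}

\noindent 1.{\it\ Introduction.}\ Supersymmetric black holes are usually found by solving two-derivative supergravity equations, which reduce to Laplace equations on flat space. String theory adds an infinite series of higher-derivative terms, of which only the first few are known. One would like to know how much of the harmonic structure survives them.

Cveti\v c and Tseytlin \cite{CT1} argued that the four-charge dyonic black hole of \cite{CY}, and its multi-center version, is uncorrected in a suitable scheme. They combined the properties of chiral null $\sigma$-models \cite{HT} with the finiteness of $(4,0)$ supersymmetric ones \cite{HP}, and later added a fifth charge \cite{CT2}. The method requires a $\sigma$-model of a special form. It already leaves open the exactness of the six-dimensional dual of the five-charge solution \cite{CT2}, and it does not reach the general stationary solutions found later \cite{BLS,D,BD}. For the heterotic string without a Yang--Mills background it also assumes that the effect of the Lorentz Chern--Simons term can be absorbed into the scheme.

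Subsequent work has used the effective action. Cardoso, de Wit, K\"appeli and Mohaupt \cite{CWKM} treated general stationary solutions for the couplings encoded in a holomorphic function of the squared Weyl multiplet. For those couplings their equations can be solved iteratively in terms of harmonic functions. Large classes of other couplings are known not to affect the near-horizon charges and entropy \cite{NR}. With the complete heterotic action \cite{BR}, full solutions are known at first order in $\alpha'$, for static \cite{CMOR,CMORR,CJLS} and rotating \cite{ROT} black holes. The static first-order corrections turn out to be local expressions in the harmonic functions. The authors of \cite{CJLS}, who worked in five and more dimensions, asked whether this persists at higher orders.

Our purpose is to prove that in four dimensions it persists to all orders, for all higher-derivative couplings and for the general stationary solution. This is not automatic. Each order requires inverting a Laplacian on a nonlinear source, and the result is in general nonlocal. We shall identify the obstruction to locality with a tree amplitude in which all legs but one are BPS waves. This amplitude vanishes by the argument that Grisaru, Pendleton and van Nieuwenhuizen used for like-helicity amplitudes \cite{GP}. The relation between classical solutions and tree amplitudes is that of Berends and Giele \cite{BG}, and its use here is modelled on the treatment of self-dual gauge fields in \cite{SD}. No off-shell formulation of supersymmetry is needed.

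\vskip 0.3cm
\noindent 2.{\it\ Stationary BPS Solutions and Local Corrections.}\ The four-dimensional bosonic fields, denoted collectively by $\Phi$, are the Einstein metric $g$, abelian vectors $A^\Lambda$ and scalars $\varphi$. We fix global coordinates on the scalar manifold. Two-forms are dualized to scalars order by order, so that the Green--Schwarz terms become axionic couplings to $F\wedge F$ and $R\wedge R$. We use two properties of the action $S=\sum_{n\ge0}\alpha'^nS_n$.
\begin{itemize}
\item[(L)] $S_0$ is an ungauged supergravity with $N\ge2$. The bosonic Lagrangian of $S_n$ is a covariant polynomial in the curvature, $F=dA$, $d\varphi$ and their covariant derivatives. It has smooth $\varphi$-dependent coefficients and $2n+2$ derivatives in total.
\item[(W)] About each Minkowski vacuum, the tree amplitudes of $S$ obey the supersymmetry Ward identities at each order in $\alpha'$.
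\end{itemize}
Both are standard properties of the tree-level action for the neutral massless fields of the heterotic or type II string on $T^6$. That action is defined to reproduce the $\alpha'$ expansion of the sphere amplitudes, which are supersymmetric. It is a dimensional reduction, so its solutions lift to ten dimensions.

Choose a consistent truncation of $S_0$ to $N=2$ supergravity with vector multiplets. We shall not need the truncation to remain consistent at higher orders. Its stationary BPS solutions \cite{BLS,D}, in the form given in \cite{BD}, are
\begin{equation}\label{sol}
\begin{gathered}
ds^2=-\Sigma^{-1}(dt+\omega)^2+\Sigma\,dx^idx^i,\qquad *d\omega=\langle dH,H\rangle,\\
{\cal A}=\xi(H)(dt+\omega)+{\cal A}_d,\qquad d{\cal A}_d=*dH,\qquad \varphi=\varphi(H).
\end{gathered}
\end{equation}
Here $H(x)$ is a harmonic function on a domain in $\mathbb R^3$, with values in an open cone ${\cal C}$ in the symplectic space of charges. The vector ${\cal A}$ collects the $A^\Lambda$ and their duals. The functions $\Sigma(H)>0$, $\xi(H)$ and $\varphi(H)$ are smooth on ${\cal C}$ and homogeneous of degrees $2$, $-1$ and $0$. For the heterotic string
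\begin{equation}\label{het}
H=({\sf P},{\sf Q}),\qquad {\sf P},{\sf Q}\in\mathbb R^{2,22}\subset\mathbb R^{6,22},\qquad
\Sigma^2={\sf P}^2{\sf Q}^2-({\sf P}\cdot{\sf Q})^2 ,
\end{equation}
and ${\cal C}$ is a component of the set where ${\sf P},{\sf Q}$ span a positive-definite plane.

We refer all tensors to the frame
\begin{equation}\label{frame}
e^0=\Sigma^{-1/2}(dt+\omega),\qquad e^i=\Sigma^{1/2}dx^i .
\end{equation}
The solution has four Killing spinors. Their chiral components are functions of $H$ times constant spinors, subject to a projection in which the only space-time gamma matrix is $\gamma^0$. For constant $H$ the corresponding supercharges form two doublets under spatial rotations.

We call a tensor {\it local of weight $w$} if its frame components are finite sums of terms
\begin{equation}\label{loc}
c(H)\,\partial^{l_1}H\cdots\partial^{l_p}H,\qquad l_a\ge1,\qquad l_1+\dots+l_p=w .
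\end{equation}
The coefficients $c$ must be smooth on ${\cal C}$, spatial indices are contracted covariantly under $SO(3)$, and each term must scale as $\kappa^{-w}$ under $H\to\kappa H$. The number $p$ of differentiated factors is the {\it degree} of the term. Our main result is the following.

\vskip 0.2cm
\noindent{\bf Theorem.} {\it Assume (L) and (W), and let $\Phi^{(0)}[H]$ be the background (\ref{sol}). There are local tensors $\Phi^{(n)}=(g^{(n)},A^{(n)},\varphi^{(n)})$ of weight $2n$, with all terms of degree at least two, such that
\begin{equation}\label{main}
\Phi[H]=\Phi^{(0)}[H]+\sum_{n\ge1}\alpha'^n\,\Phi^{(n)}[H]
\end{equation}
solves the field equations of $S$ to all orders in $\alpha'$, for every harmonic $H$ with values in ${\cal C}$. The coefficient functions in $\Phi^{(n)}$ do not depend on the choice of $H(x)$.}

\vskip 0.3cm
\noindent 3.{\it\ Vanishing Amplitudes and Local Solutions.}\ We prove the theorem by induction on the order in $\alpha'$ and, at fixed order, on the degree.

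The structure functions of the frame (\ref{frame}), and the tensors $F$ and $d\varphi$ of (\ref{sol}), are local of weight one. A frame derivative raises the weight by one. Let $E(\Phi)$ denote the Euler--Lagrange expressions. By (L), if $\Phi$ has the form (\ref{main}), the coefficient of $\alpha'^n$ in $E(\Phi)$ is local of weight $2n+2$. Suppose that corrections have been chosen so that
\begin{equation}\label{res}
E(\Phi)=\alpha'^n{\cal R}+O(\alpha'^{n+1}),\qquad n\ge1,
\end{equation}
where every term of ${\cal R}$ has degree at least $p$. The background (\ref{sol}) satisfies this with $n=p=1$. We shall cancel the degree $p$ part of ${\cal R}$ by adding to $\Phi$ a term $\alpha'^n\delta\Phi$, with $\delta\Phi$ local of weight $2n$ and degree $p$. The degree cannot exceed the weight, so finitely many steps remove ${\cal R}$, and we can pass to order $n+1$.

\vskip 0.2cm
{\it Reduction to polynomial equations.} Fix $h\in{\cal C}$ and substitute
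\begin{equation}\label{waves}
H=h+\sum_{a=1}^p\zeta_av_ae^{k_a\cdot x},\qquad k_a\in\mathbb C^3,\quad k_a^2=0,\quad\zeta_a^2=0,
\end{equation}
where the $\zeta_a$ are commuting nilpotent parameters. For $I\subset\{1,\dots,p\}$ put $k_I=\sum_{a\in I}k_a$ and $\zeta_I=\prod_{a\in I}\zeta_a$, and let $K=k_1+\dots+k_p$. A local tensor with no terms of degree below $p$ becomes $\zeta_1\cdots\zeta_pe^{K\cdot x}$ times a polynomial, which we call its {\it symbol}. For fixed $v_a$ the components of the symbol lie in
\[
M_p=\{\hbox{elements of }R_p\hbox{ that vanish when any one }k_a=0\},
\]
where $R_p=\mathbb C[k_1,\dots,k_p]/(k_1^2,\dots,k_p^2)$. The derivatives of a harmonic function at a point are arbitrary symmetric traceless tensors. Hence degree $p$ expressions correspond one-to-one to real, rotation-covariant symbols that are multilinear in the $v_a$ and symmetric in the pairs $(k_a,v_a)$.

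Adding $\alpha'^n\delta\Phi$ changes ${\cal R}$ by the linearized equations of $S_0$ acting on $\delta\Phi$. A term has degree greater than $p$ if a derivative acts on a coefficient $c(H)$, or if it contains the background connection, $F$ or $d\varphi$. The change in the symbol is therefore given by the free equations about the vacuum $H=h$.

A stationary perturbation consists of three-dimensional scalars, vectors and one symmetric tensor,
\[
u=(\delta\varphi,\ \delta A_0,\ \delta g_{00}),\qquad {\bf y}=(\delta A_i,\ \delta g_{0i}),\qquad X_{ij}=\delta g_{ij}-\delta_{ij}\,\delta g_{00}.
\]
In these variables the free equations decouple, and we must solve in $M_p$
\begin{equation}\label{lin}
K^2u=s,\qquad K\times(K\times{\bf y})={\bf j},\qquad
{\cal G}(X)_{ij}\equiv\epsilon_{ikl}\epsilon_{jmq}K_kK_mX_{lq}=T_{ij}.
\end{equation}
The sources $(s,{\bf j},T)$ are the components of the symbol of ${\cal R}$ conjugate to $(u,{\bf y},X)$, multiplied by $\Sigma(h)$, the inverse kinetic matrices and nonzero numerical factors. They are homogeneous polynomials of degree $2n+2$ in the $k_a$. The Noether identities for diffeomorphisms and gauge transformations, taken at order $\alpha'^n$ and degree $p$, give
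\begin{equation}\label{cons}
K\cdot{\bf j}=0,\qquad K_iT_{ij}=0 .
\end{equation}

It suffices to solve (\ref{lin}) separately for each $h$ and each choice of the $v_a$. For fixed $n$ and $p$, its left side is an $h$-independent real linear map between finite-dimensional spaces, and it commutes with rotations and permutations. By averaging, we can choose a right inverse on its image with the same properties. This right inverse produces a real covariant $\delta\Phi$ whose coefficients are smooth in $h$. The factor $\Sigma(h)$ changes the scaling from $\kappa^{-2n-2}$ to $\kappa^{-2n}$, as required.

\vskip 0.2cm
{\it Degrees one and two.} A covariant tensor of rank at most two, built from four or more powers of a single null vector, vanishes. Thus there is no source for $p=1$.

For $p=2$ let $\rho=k_1\cdot k_2=K^2/2$ and $\pi=k_1\times k_2$. Covariance and the even degree $2n+2$ allow only $s\propto\rho^{n+1}$, ${\bf j}\propto\rho^n\pi$ and
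\[
T=\rho^n\left[c_1\rho\,\delta+c_2k_1k_1+c_3k_2k_2+c_4(k_1k_2+k_2k_1)\right].
\]
The first two equations in (\ref{lin}) are solved by $u\propto\rho^n$ and ${\bf y}\propto\rho^{n-1}\pi$, since $K\times(K\times\pi)=-2\rho\pi$. Conservation requires $c_2=c_3=-c_1-c_4$, which leaves a two-dimensional space of tensors $T$. It is spanned by
\[
{\cal G}(\rho^n\delta)=\rho^n(2\rho\,\delta-KK),\qquad
{\cal G}\big(\rho^{n-1}(k_1k_2+k_2k_1)\big)=2\rho^n(\rho\,\delta-k_1k_2-k_2k_1).
\]
All these solutions lie in $M_2$ because $n\ge1$.

\vskip 0.2cm
{\it Degree three and higher.} Here supersymmetry enters. Call a point of the hypersurface $K^2=0$ {\it generic} if $k_I^2\ne0$ for all $I$ with $2\le|I|\le p-1$. At such a point no $k_I$ with $I\ne\emptyset$ vanishes.

\vskip 0.2cm
\noindent{\bf Lemma 1.} {\it For $p\ge3$, one has $s=0$ and $K\times{\bf j}=0$ at generic points of $K^2=0$.}

\vskip 0.2cm
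\noindent{\it Proof.} Substituting (\ref{waves}) in $\Phi$ gives a finite sum
\[
\Phi=\Phi_{\rm vac}+\sum_{I\ne\emptyset}\zeta_I\,\Phi_I\,e^{k_I\cdot x}.
\]
The potentials $\omega$ and ${\cal A}_d$ can also be taken in this form, because their field strengths are closed and $k_I\ne0$. The corrections have degree at least two, so the $\Phi_{\{a\}}$ are the linearizations of (\ref{sol}). They are free waves with zero energy and complex null momentum, and we denote the corresponding one-particle states by $|a\rangle$.

Work modulo $\alpha'^{n+1}$. By (\ref{res}), all components of $E(\Phi)$ vanish except the one multiplying $\zeta_1\cdots\zeta_p$. Since $k_I^2\ne0$, we can bring the $\Phi_I$ with $2\le|I|\le p-1$ to de Donder and Lorenz gauge, in order of increasing $|I|$. This does not change the top component of $E$, because $E$ transforms homogeneously. In this gauge the equations for the $\Phi_I$ are the Berends--Giele recursion \cite{BG}. Thus $\Phi_I$ is the sum of all trees with external legs in $I$ and one further off-shell leg.

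Contract the top component of $E$ with any free bosonic wave $\psi\,e^{-K\cdot x}$. The term containing $\Phi_{\{1,\dots,p\}}$ drops out, since $\psi$ solves the linearized equations.\footnote{The parts of $S_n$, $n\ge1$, that are quadratic in fluctuations are quadratic in the free field equations, up to total derivatives. They do not modify free waves.} What remains is the sum of all trees with $p+1$ legs. Up to normalization,
\begin{equation}\label{amp}
\alpha'^n\,\psi\cdot{\cal R}={\cal M}(1,\dots,p,\psi)\qquad{\rm mod}\ \alpha'^{n+1},
\end{equation}
where ${\cal M}$ is the tree amplitude. No propagator is singular at a generic point. The Ward identities are identities between rational functions, so they hold there.

Choose one doublet of the supercharges associated with $h$. Like any rotation doublet, it has the form ${\cal Q}_\alpha=Q_\alpha+\sigma^0_{\alpha\dot\alpha}\bar Q^{\dot\alpha}$, where $Q$ and $\bar Q$ are linear combinations of left-handed and right-handed supercharges. The Killing spinor equations of (\ref{sol}), linearized in $\zeta_a$, say that the variation of the wave $\Phi_{\{a\}}$ under ${\cal Q}_\alpha$ is pure gauge. Therefore
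\begin{equation}\label{bps}
{\cal Q}_\alpha|a\rangle=0,\qquad a=1,\dots,p .
\end{equation}

On a massless multiplet of momentum $\lambda_\alpha\tilde\lambda_{\dot\alpha}$, the supercharges act as $\lambda_\alpha q^{\cal I}$ and $\tilde\lambda_{\dot\alpha}\bar q_{\cal I}$, with $\{q^{\cal I},\bar q_{\cal J}\}=\delta^{\cal I}_{\cal J}$. Zero energy means that $\sigma^0_{\alpha\dot\alpha}\tilde\lambda^{\dot\alpha}$ is a nonzero multiple of $\lambda_\alpha$. On each of our $p+1$ legs we therefore have
\[
{\cal Q}_\alpha=\lambda_\alpha\,\eta ,
\]
where $\eta$ is a nonzero linear combination of the $q$'s and $\bar q$'s. Their anticommutator is nondegenerate, so there is an $\eta'$ with $\{\eta,\eta'\}=1$. By (\ref{bps}), $|1\rangle=\eta|\chi\rangle$ with $|\chi\rangle=\eta'|1\rangle$.

Let $\lambda_0$ be the spinor of the leg $\psi$, and set ${\cal Q}=\lambda_0^\alpha{\cal Q}_\alpha$. This supercharge annihilates the whole multiplet of $\psi$, because $\lambda_0^\alpha\lambda_{0\alpha}=0$. It also annihilates $|2\rangle,\dots,|p\rangle$. Its Ward identity for the states $(\chi,2,\dots,p,\psi)$ thus has a single term:
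\[
\langle\lambda_0\lambda_1\rangle\,{\cal M}(1,\dots,p,\psi)=0 .
\]
Now $\langle\lambda_0\lambda_1\rangle^2$ is a nonzero multiple of $K\cdot k_1=-\frac12k_{\{2,\dots,p\}}^2\ne0$. Hence ${\cal M}=0$.

Taking $\psi$ to be a scalar mode $u$ in (\ref{amp}) gives $s=0$. Taking it to be a vector mode gives ${\bf y}\cdot{\bf j}=0$ for every ${\bf y}$ with $K\cdot{\bf y}=0$, so ${\bf j}$ is parallel to $K$. \hfill$\square$

\vskip 0.2cm
It remains to turn this vanishing into polynomial solutions for the potentials and the metric.

\vskip 0.2cm
\noindent{\bf Lemma 2.} {\it Let $p\ge3$.

(a) An element of $M_p$ that vanishes at the generic points of $K^2=0$ belongs to $K^2M_p$.

(b) If ${\bf b}\in M_p^3$ and $K\cdot{\bf b}=0$, then ${\bf b}=K\times{\bf y}$ with ${\bf y}\in M_p^3$.

(c) A symmetric tensor $T$ with entries in $M_p$ and $K_iT_{ij}=0$ equals ${\cal G}(X)$ for a symmetric $X$ with entries in $M_p$.}

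\vskip 0.2cm
\noindent{\it Proof.} (a) Write each null vector as the square $\lambda_a\lambda_a$ of a spinor. Then $R_p$ is the ring of polynomials that are even in each $\lambda_a$, and
\[
K^2\propto\det\Big(\sum_a\lambda_a\lambda_a^T\Big).
\]
This quartic is invariant under $SL(2,\mathbb C)\times SO(p,\mathbb C)$. For $p\ge3$ the group is connected and has no nontrivial characters, so each irreducible factor is invariant. An $SL(2)$ invariant has even degree. One of degree two is $\sum c_{ab}\langle\lambda_a\lambda_b\rangle$ with $c$ antisymmetric, and no such $c\ne0$ is $SO(p)$ invariant. Hence $K^2$ is irreducible.

For $2\le|I|\le p-1$, $k_I^2$ is a nonzero quartic that omits some $\lambda_a$, so it is not a multiple of $K^2$. Generic points are therefore dense in the hypersurface, and a polynomial vanishing on them is divisible by $K^2$. The quotient is even in each $\lambda_a$. It vanishes at $\lambda_a=0$, because the original polynomial does and $K^2$ does not vanish identically there.

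(b) For a module $B$ let $H_i(B)$ be the homology of the Koszul complex
\[
B\xrightarrow{\ K\ }B^3\xrightarrow{\ K\times\ }B^3\xrightarrow{\ K\cdot\ }B,
\]
whose terms have degrees $3,2,1,0$. We must show that $H_1(M_p)=0$.

The ring $R_q$ is a complete intersection, hence Cohen--Macaulay. For such a ring, $H_i(R_q)=0$ when $i>3-c$, where $c$ is the codimension of the locus $K=0$ \cite{BH}. Put $\lambda_a=(\mu_a,\nu_a)$, so that the locus is $\mu\cdot\mu=\mu\cdot\nu=\nu\cdot\nu=0$ in $\mathbb C^{2q}$. Where $\mu$ and $\nu$ are linearly independent, which requires $q\ge4$, the three equations have independent differentials. The linearly dependent pairs form a set of dimension $q$ for $q\ge2$, and a point for $q=1$. Thus $c=2$ for $q=1,2$ and $c=3$ for $q\ge3$. It follows that
\begin{equation}\label{kos}
H_i(R_q)=0\quad(i\ge2,\ q\ge1),\qquad H_1(R_q)=0\quad(q\ge3).
\end{equation}

Since $M_p=M_1^{\otimes p}$, the tensor power of $0\to M_1\to R_1\to\mathbb C\to0$ gives an exact sequence
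\[
0\to M_p\to C^0\to C^1\to\dots\to C^p\to0 .
\]
Here $C^j$ is a direct sum of copies of $R_{p-j}$, with $R_0=\mathbb C$. The maps set momenta to zero, so they commute with $K$. Split this into short exact sequences. The long exact homology sequences show that $H_1(M_p)=0$ provided $H_{1+j}(R_{p-j})=0$ for $0\le j\le p$. For $j<p$ this is (\ref{kos}). For $j=p$ it holds because $1+p>3$.

(c) By (b), $T_{ij}=\epsilon_{ikl}K_kU_{lj}$ with $U_{lj}\in M_p$. Symmetry of $T$ is equivalent to $K_jY_{lj}=0$, where $Y=U-\delta\,{\rm tr}\,U$. Applying (b) again gives $Y_{lj}=\epsilon_{jmq}K_mX_{lq}$, and $U=Y-\frac12\delta\,{\rm tr}\,Y$. An antisymmetric part $\epsilon_{lqm}z_m$ of $X_{lq}$ contributes $K_lz_j$ to $U_{lj}$, and so nothing to $T$. The symmetric part gives ${\rm tr}\,Y=0$ and $T={\cal G}(X)$. \hfill$\square$

\vskip 0.2cm
We can now solve (\ref{lin}) for $p\ge3$. By Lemma 1 and Lemma 2(a), both
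\[
u=\frac{s}{K^2},\qquad {\bf b}=-\frac{K\times{\bf j}}{K^2}
\]
have components in $M_p$. Since $R_p$ has no zero divisors, $K\cdot{\bf b}=0$, and (\ref{cons}) gives $K\times{\bf b}={\bf j}$. Lemma 2(b) then supplies ${\bf y}$, and Lemma 2(c) supplies $X$. We keep the homogeneous parts of degree $2n$ in the momenta. This completes the inductive step and the proof of the theorem.

\vskip 0.3cm
\noindent 4.{\it\ Dyonic Black Holes to All Orders.}\ We first relate the theorem to exactness in a special scheme. In terms of the normalized period vector $\Omega(\varphi)$ and a phase $\vartheta$, the solution (\ref{sol}) satisfies \cite{BD}
\[
H=-2\Sigma^{1/2}\,{\rm Im}(e^{-i\vartheta}\Omega),\qquad {\cal A}_t=2\Sigma^{-1/2}\,{\rm Re}(e^{-i\vartheta}\Omega).
\]
For the heterotic string the components $\Omega^\Lambda$ form a complex null vector whose real and imaginary parts span a positive plane. These parts are linearly independent, so the values of $g_{tt}$, $\varphi$ and $A^\Lambda_t$ at a point determine $\vartheta$, and hence $H$, smoothly.

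Extend this function of $(g_{tt},\varphi,A^\Lambda_t)$ to nearby field values, and replace $\partial_i$ in (\ref{main}) by the covariant derivative of the three-dimensional base metric. Then (\ref{main}) becomes a local redefinition of the stationary fields, invertible as a series in $\alpha'$. {\it In the redefined variables, every heterotic background (\ref{sol}), (\ref{het}) solves the effective equations exactly.} The same redefinition works for all of them. It singles out the time direction and the gauge for $A_t$ used in (\ref{sol}).

Locality also controls the solution globally, in the original variables. Take
\begin{equation}\label{multi}
H=h+\sum_m\frac{\Gamma_m}{|x-x_m|},\qquad
\langle\Gamma_m,h\rangle+\sum_{m'\ne m}\frac{\langle\Gamma_m,\Gamma_{m'}\rangle}{|x_m-x_{m'}|}=0 ,
\end{equation}
with $\Sigma(h)=1$ and with $h$, $\Gamma_m$ and all values $H(x)$ in ${\cal C}$. The second relation is Denef's equilibrium condition \cite{D}, which makes $\omega$ globally defined. The $\Phi^{(n)}$ are single-valued tensors away from the centers, so they introduce no Dirac or Misner strings. The same condition therefore gives a solution at every order, with no shift of the $x_m$.

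At infinity $\partial^lH=O(r^{-l-1})$. Each term has at least two differentiated factors, so
\begin{equation}
\Phi^{(n)}=O(r^{-2n-2}).
\end{equation}
The asymptotic moduli, scalar charges, total gauge charges, mass and angular momentum thus keep their leading-order values. In particular, the BPS mass formula holds at all orders.

Next consider the throat at $x_m$, with $r=|x-x_m|\to0$. There $rH\to\Gamma_m\in{\cal C}$. The coefficient $c(H)$ in (\ref{loc}) is homogeneous of degree $-w-p$, so it is $O(r^{w+p})$, while the differentiated factors are $O(r^{-w-p})$. Hence {\it the frame components of each $\Phi^{(n)}$ are bounded on the whole exterior region.} No logarithms or growing powers appear in the throats.

To find the limiting geometry, set $H_\kappa(x)=\kappa H(x_m+\kappa x)$. By homogeneity, $\Phi[H_\kappa]$ is the pull-back of $\Phi[H]$ under $(t,x)\mapsto(t/\kappa,\,x_m+\kappa x)$. As $\kappa\to0$, $H_\kappa\to\Gamma_m/r$ smoothly away from the origin. By (\ref{multi}), $\omega$ can be chosen to tend to zero. The throat limit is therefore $\Phi[\Gamma_m/r]$. Its frame components are rotation covariant and independent of $r$, so the scalars are constant and
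\begin{equation}
ds^2=-a_1r^2dt^2+2a_2\,dt\,dr+a_3\frac{dr^2}{r^2}+a_4\,d\Omega_2^2
\end{equation}
with constant $a_i$. This is locally $AdS_2\times S^2$, with parameters that depend only on $\Gamma_m$. Under a uniform rescaling of the charges, the $n$-th correction is of relative order $\alpha'^n|\Gamma_m|^{-2n}$.

The $\Gamma_m$ are also the exact conserved charges of the individual centers. For the magnetic charges this follows because $A^{(n)}$ is single-valued. The electric charges are the fluxes of the closed two-forms appearing in the corrected Maxwell equations. Their corrections are local of weight at least three, and their flux around $x_m$ can be evaluated in the throat limit. The one-center solution $H=\Gamma_m(1+1/r)$ has the same throat. There the flux can instead be evaluated at infinity, where the corrections are $O(r^{-4})$ and do not contribute.

Some special cases are the following.
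\begin{itemize}
\item {\it Four charges.} In a null basis of $\mathbb R^{2,2}$ take ${\sf P}=(Z_0,W;0,0)$ and ${\sf Q}=(0,0;Z_+,Z_-)$, so that $\Sigma^2=Z_+Z_-Z_0W$. This is the background of \cite{CT1}, whose functions $K,F^{-1},f,k^{-1}$ are $Z_+,Z_-,Z_0,W$. The known first-order correction \cite{CMORR} is bilinear in first derivatives of these functions, which is the form the theorem gives for $n=1$. No embedding of the spin connection in the gauge group is needed at any order.
\item {\it One center.} The projections of the electric and magnetic charges onto the six graviphoton directions lie in a plane. Thus every regular one-center BPS black hole, with all 56 charges, belongs to one of the truncations (\ref{het}). This includes the five-charge solution and the dual of it left open in \cite{CT2}.
\item {\it Bound states.} When $\langle\Gamma_m,\Gamma_{m'}\rangle\ne0$, (\ref{multi}) describes rotating composites with constrained separations, carrying arbitrary charges in ${\cal C}$.
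\item {\it Type II.} Maximal supergravity has an $N=2$ truncation with 15 vector multiplets, in which $\Sigma^2$ is the quartic invariant \cite{FGiK}. The theorem applies to its 32 harmonic functions, with Ramond--Ramond charges allowed.
\end{itemize}

\vskip 0.3cm
\noindent 5.{\it\ Covariance of the Scheme.}\ One may ask whether the corrections could be removed by a generally covariant redefinition of the ten-dimensional fields. This fails already for the four-charge family.

\vskip 0.2cm
\noindent{\bf Proposition.} {\it Consider the heterotic background with $Z_\pm=Z_0=W=Z\equiv1+M/r$, $M>0$, and no Yang--Mills field. No local covariant redefinition of the ten-dimensional metric and dilaton makes it a solution at order $\alpha'$. This remains true if the two-form is changed at order $\alpha'$ in any way that preserves the symmetries of the background.}

\vskip 0.2cm
\noindent{\it Proof.} In the scheme of \cite{BR}, a first-order solution is given in \cite{CMORR}. It has an undeformed transverse $T^4$, uncorrected $Z_-$ and $W$, and
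\[
e^{2\phi_{10}}=\frac{Z_0+\delta Z_0}{Z_-},\qquad
\delta Z_0=\frac{\alpha'}{4W}\left[(\partial_i\ln Z_0)^2+(\partial_i\ln W)^2\right].
\]
We normalize $\alpha'$ so that the curvature term in the Bianchi identity has coefficient $\alpha'/4$; this normalization plays no role below. For equal functions,
\begin{equation}\label{dil}
\delta\phi_{10}=\frac{\alpha'M^2}{4(r+M)^4}=\frac{\alpha'}{4M^2}\,\frac{(Z-1)^4}{Z^4}.
\end{equation}

On the leading-order background the dilaton is constant. The field equations then force the Ricci scalar and the square of the three-form to vanish. Every covariant two-derivative scalar is thus zero. The only available symmetric tensor is the Ricci tensor, which has no components along $T^4$. A covariant redefinition therefore leaves both $\phi_{10}$ and the $T^4$ metric unchanged at order $\alpha'$.

Suppose that the redefined background were a solution. Its difference from the solution of \cite{CMORR} would be a stationary, spherically symmetric solution of the linearized two-derivative equations. The six-dimensional dilaton of this perturbation would be given by (\ref{dil}), up to sign.

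In four dimensions the background is the extreme Reissner--Nordstr\"om black hole, and the six-dimensional dilaton is a function of the vector multiplet scalars. With $\tau=1/r$, these scalars obey $z''+\dots=Z^{-2}g^{-1}\bar\partial V$, where $V$ is the black hole potential and the omitted term is quadratic in $z'$. At a supersymmetric critical point $\partial\partial V=0$ and $\partial\bar\partial V=2gV$ \cite{FGK}, and here $V=M^2$. Every linear fluctuation of these scalars therefore satisfies
\[
Z^2\,\frac{d^2\delta z}{d\tau^2}=2M^2\delta z+C ,
\]
where the constant $C$ accounts for a change of the charges. The general solution is $c_0+c_1Z^{-1}+c_2Z^2$. The function (\ref{dil}) contains $Z^{-4}$ and is not of this form. \hfill$\square$

\vskip 0.2cm
The scheme in which the asymmetric heterotic solution of \cite{CT1} is uncorrected must thus be non-covariant, as is the one constructed in Section 4. The proposition does not concern the symmetric solution, which has a Yang--Mills background.

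To conclude, locality and the supersymmetry Ward identities imply that harmonic functions determine the general stationary BPS background locally, to every order in $\alpha'$. The result is a statement about formal power series at string tree level. We have not addressed convergence or computed the coefficient functions. We have shown that the mass bound is saturated, but have not constructed corrected Killing spinors or an extension through the horizons. Black holes with vanishing leading-order area have charges on the boundary of ${\cal C}$, and the throat estimates do not apply to them.

\end{document}
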